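\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sat}{{\rm sat}}

\begin{document}

\title[Fold products of linear forms over commutative rings]{Ideals generated by $a$-fold products of linear forms have linear resolution over every Pr\"ufer domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{linear resolution, products of linear forms, primary decomposition, Dedekind domain, valuated matroid, universally Koszul algebra}

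\begin{abstract}
Let $\Sigma$ be a finite collection of linear forms in $B[x_1,\ldots,x_k]$. When $B$ is a field, Burity, Toh\v{a}neanu and Xie proved that the ideal $I_a(\Sigma)$ of $a$-fold products has linear resolution, and they found a primary decomposition. We prove that the resolution is linear over any commutative ring $B$, provided that the components of degrees $a$ and $a+1$ are projective. This condition is automatic over $\Z$ and over every Pr\"ufer domain. The products may also be selected and weighted by any valuated polymatroid. Over a Dedekind domain we give an explicit primary decomposition of $I_a(\Sigma)$, with new components indexed by elementary divisors. We determine exactly which rings, and which families of products, satisfy the theorem for all $\Sigma$. As an application, we answer in the negative a question of Conca, De Negri and Rossi on universally Koszul algebras.
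\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a commutative ring, and let $R:=B[x_1,\ldots,x_k]$, with $B$ in degree $0$ and the variables in degree $1$. Put $\fm:=\langle x_1,\ldots,x_k\rangle$, and write $[M]_t$ for the degree $t$ component of a graded module $M$. Let $\Sigma=(\ell_1,\ldots,\ell_n)$ be linear forms in $R$; repetitions and zero forms are allowed. The {\em ideal of $a$-fold products} of $\Sigma$ is
$$I_a(\Sigma):=\langle \ell_{i_1}\cdots\ell_{i_a}\mid 1\leq i_1<\cdots<i_a\leq n\rangle,$$
so $I_0(\Sigma)=R$ and $I_{n+1}(\Sigma)=0$.

We will work with a larger class of ideals. An {\em exchange system of degree $d$} is a family $c=(c_\alpha)$ of elements of $B$, indexed by the $\alpha\in\N^n$ with $|\alpha|=d$, such that
\begin{equation}\label{exchange}
c_\alpha c_\beta\in\langle c_{\alpha-e_i+e_j}\,c_{\beta+e_i-e_j}\mid \alpha_j<\beta_j\rangle\qquad\mbox{whenever }\alpha_i>\beta_i.
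\end{equation}
Here $e_1,\ldots,e_n$ are the unit vectors. We set
$$I_c(\Sigma):=\langle c_\alpha\ell^\alpha\mid |\alpha|=d\rangle,\qquad \ell^\alpha:=\ell_1^{\alpha_1}\cdots\ell_n^{\alpha_n}.$$
The indicator function of the squarefree vectors gives $I_d(\Sigma)$. Other exchange systems are the indicator function of the bases of a discrete polymatroid (\cite[Theorem 4.1]{HeHi}) and the maximal minors of a matrix over $B$. Over a discrete valuation ring, \eqref{exchange} says that the valuations of the $c_\alpha$ form a valuated polymatroid, or M-convex function (\cite{DrWe}, \cite{Mu}). By concatenating collections one sees that the class is closed under products. In particular it contains all products of ideals generated by finitely many linear forms.

\medskip

A graded module $M$ generated in degree $d$ has {\em linear resolution} if there is an exact sequence
$$0\rightarrow P_b\otimes_BR(-d-b)\rightarrow\cdots\rightarrow P_1\otimes_BR(-d-1)\rightarrow P_0\otimes_BR(-d)\rightarrow M\rightarrow 0,$$
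where the $P_j$ are finitely generated projective $B$-modules. If $B$ is local or a principal ideal domain, this is a graded free resolution.

For $B$ a field, it was conjectured in \cite{AnGaTo} that $I_a(\Sigma)$ always has linear resolution. This was proved in \cite[Theorem 2.2]{BuToXi}, together with a decomposition of $I_a(\Sigma)$ into powers of linear primes. The corresponding results for products of linear ideals are due to Conca and Herzog \cite{CoHe}, and the resolution of such a product is described in \cite{CoTs}. More recently, \cite{EuFiLa} obtained vanishing theorems on wonderful varieties for the line bundles of all polymatroids, and \cite{KoYu} related the primary decomposition of $I_a(\Sigma)$ to partial fractions. All of these papers work over a field. Over $\Z$ the decomposition of \cite{BuToXi} fails already for four forms in two variables (Example \ref{B2}).

\begin{rem}\label{remsat}
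Write ${\rm reg}(I)\leq d$ if $[{\rm H}^i_\fm(I)]_t=0$ whenever $i+t>d$, where local cohomology is computed by the \v{C}ech complex. Over any ring, the only nonzero local cohomology of $R$ is ${\rm H}^k_\fm(R)$, and it lives in degrees $\leq -k$. Hence an ideal $I$ generated in degree $d$ with linear resolution has ${\rm reg}(I)\leq d$. With $I^{\sat}:=\bigcup_j(I:\fm^j)$, the module $I^{\sat}/I$ embeds in ${\rm H}^1_\fm(I)$. So ${\rm reg}(I)\leq d$ implies $I=I^{\sat}\cap\fm^d$.
\end{rem}

In Section 2 we prove our main result, Theorem \ref{main}: {\em over any commutative ring, $I_c(\Sigma)$ has linear resolution as soon as its components of degrees $d$ and $d+1$ are projective.} Over a Pr\"ufer domain there is thus no hypothesis at all. Taking $B$ to be a polynomial ring in one variable gives information over fields too. For example, assign weights to the linear forms and keep only the $a$-fold products of weight at most a given bound. The resulting ideal still has linear resolution (Corollary \ref{weights}).

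As in \cite{BuToXi} and \cite{CoHe}, the resolution is obtained from a description of the ideal by orders of vanishing. Our induction compares the ideal with ideals of degree one less, an idea taken from the approximation systems of Derksen and Sidman \cite{DeSi}. The use of a general element of a space of linear forms is inspired by \cite{CoTs}. The closest earlier results involving degenerations are geometric: Mustafin varieties have reduced special fiber (\cite{CaHaStWe}), and degenerations of wonderful varieties inside the permutohedral variety are reduced (\cite{EuFiLa}). Our proofs do not use these results.

In Section 3 we give a primary decomposition of $I_a(\Sigma)$ over any Dedekind domain (Theorem \ref{primary}). Besides the powers of linear primes, it has one component for each elementary divisor of each subcollection of more than $n-a$ forms.

In the last section we show that the range of these results cannot be enlarged. The bound ${\rm reg}(I_a(\Sigma))\leq a$ holds for all $\Sigma$ and $a$ exactly when all local rings of $B$ are valuation domains (Theorem \ref{rings}). Over $\Z$, a family of $a$-fold products has linear resolution for all $\Sigma$ exactly when it is indexed by the bases of a matroid (Proposition \ref{matroid}). Finally, we construct a universally Koszul algebra in which a product of linear ideals does not have linear resolution, answering \cite[Question 5.9]{CoDeRo}.

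\section{Linear resolutions over commutative rings}

In the three lemmas below, $\cO$ is a discrete valuation ring (DVR) with {\em uncountable} residue field $\kappa$, uniformizer $\pi$, fraction field $K$ and valuation $v$. Let $S:=K[x_1,\ldots,x_k]$. A {\em valuation} of $S$ will mean a $\Z$-valued valuation of its fraction field that extends $v$. For a finitely generated $\cO$-submodule $L\subset S$ put $w(L):=\min\{w(g)\mid g\in L\}$, where $w(0)=\infty$. Then $w(LL')=w(L)+w(L')$.

Let $L\subset [S]_d$ be a finitely generated $\cO$-submodule. We call $L$ {\em closed} if there is a nonempty countable set $\cW$ of valuations such that
$$L=\{g\in [S]_d\mid w(g)\geq w(L)\mbox{ for all }w\in\cW\}.$$
We then say that $\cW$ {\em tests} $L$. Any larger countable set also tests $L$. We call $L$ {\em totally closed} if its image in the polynomial ring $S/\langle U\rangle$ is closed for every $K$-subspace $U\subseteq [S]_1$. The zero module is totally closed, and so is every $L$ when $d=0$.

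Suppose $0\neq V\subset[S]_1$ is finitely generated and $\cW$ is nonempty and countable. For each $w\in\cW$, the set $\{\ell\in V\mid w(\ell)>w(V)\}$ is the preimage of a proper subspace of $V/\pi V$. Since $\kappa$ is uncountable, these subspaces do not cover $V/\pi V$. So there is $\ell\in V\setminus\pi V$ with $w(\ell)=w(V)$ for all $w\in\cW$. We call such an $\ell$ {\em general for $\cW$}.

\begin{lem}\label{key}
Let $\ell_1,\ldots,\ell_r\in[S]_1$, with $r\geq1$, and let $V:=\sum\cO\ell_i$. Let $L\subset[S]_d$ be finitely generated. Suppose there are totally closed $L_1,\ldots,L_r\subset[S]_{d-1}$ such that
$$\ell_iL_i\subseteq L\subseteq VL_i\qquad\mbox{for all }i.$$
Then $L$ is totally closed.
\end{lem}

\begin{proof}
The hypotheses pass to each $S/\langle U\rangle$. By induction on $k$, the images of $L$ for $U\neq0$ are closed, and it remains to show that $L$ is closed. If $V=0$, then $L=0$. Otherwise let $\cW'$ test all the $L_i$, and choose $\ell\in V$ general for $\cW'$.

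Write $S=\bar S[\ell]$, and use bars for reduction modulo $\ell$. Let $\bar\cW$ test $\bar L$. For $\bar w\in\bar\cW$ and $N\in\N$, the rule
$$w_N\Big(\sum_j h_j\ell^j\Big):=\min_j\,(\bar w(h_j)+Nj),\qquad h_j\in\bar S,$$
defines a valuation of $S$. As $N\to\infty$ we have $w_N(f)\to\bar w(\bar f)$ for every $f\in S$, and hence $w_N(L)\to\bar w(\bar L)$. Let $\cW$ consist of $\cW'$ and all of these $w_N$. We show that $\cW$ tests $L$.

Let $g\in[S]_d$ satisfy $w(g)\geq w(L)$ for all $w\in\cW$. Passing to the limit gives $\bar g\in\bar L$. After subtracting an element of $L$, we may therefore assume $g=\ell h$. For $w\in\cW'$ and any $i$,
$$w(h)\geq w(L)-w(\ell)\geq w(V)+w(L_i)-w(\ell)=w(L_i).$$
So $h\in L_i$, and $\ell_ih\in L$, for every $i$. Since $\ell\in\sum\cO\ell_i$, we get $g\in L$.
\end{proof}

\begin{lem}\label{closed}
Let $c$ be an exchange system of degree $d$ over $\cO$, and let $\ell_1,\ldots,\ell_n\in[S]_1$. Then $L:=\sum_\alpha\cO\, c_\alpha\ell^\alpha$ is totally closed.
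\end{lem}

\begin{proof}
We use induction on $d$, and may assume $d\geq1$ and $c\neq0$. Put $\omega(\alpha):=v(c_\alpha)$ and $\mu:=\min\omega$. By \eqref{exchange}, if $\omega(\alpha),\omega(\beta)$ are finite and $\alpha_i>\beta_i$, then there is $j$ with $\alpha_j<\beta_j$ and
\begin{equation}\label{mconvex}
\omega(\alpha)+\omega(\beta)\geq\omega(\alpha-e_i+e_j)+\omega(\beta+e_i-e_j).
\end{equation}
We discard any index $i$ such that $c_\alpha=0$ for all $\alpha$ with $\alpha_i>0$.

\medskip

\noindent CLA\-IM: Without changing $L$, we may assume that for each $i$ there is $\alpha$ with $\alpha_i>0$ and $\omega(\alpha)=\mu$.

\medskip

Suppose this fails for $i$, and fix $\beta$ with $\omega(\beta)=\mu$. Then $\beta_i=0$, and the last term of \eqref{mconvex} is at least $\mu+1$. So whenever $\alpha_i>0$ and $\omega(\alpha)$ is finite, we have $\omega(\alpha)\geq\omega(\alpha-e_i+e_j)+1$ for some $j\neq i$. It follows that $\omega(\alpha)\geq\mu+\alpha_i$ for all $\alpha$. Replace $\ell_i$ by $\pi\ell_i$, and each $c_\alpha$ by $\pi^{-\alpha_i}c_\alpha$. This preserves $L$, $\mu$ and \eqref{exchange}, and it decreases the sum of the finite values of $\omega$. After finitely many such steps the CLAIM holds.

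\medskip

For each $i$, the family $(c_{\gamma+e_i})_{|\gamma|=d-1}$ is an exchange system. Hence $L_i:=\sum_\gamma\cO\,c_{\gamma+e_i}\ell^\gamma$ is totally closed, and clearly $\ell_iL_i\subseteq L$. By Lemma \ref{key} it is enough to show that $c_\beta\ell^\beta\in VL_i$ whenever $c_\beta\neq0$, where $V:=\sum\cO\ell_j$.

This is clear if $\beta_i>0$. If $\beta_i=0$, apply \eqref{mconvex} with the $\alpha$ from the CLAIM. Since $\omega(\alpha)$ is minimal, we obtain $j$ with $\beta_j>0$ and $\omega(\beta)\geq\omega(\beta+e_i-e_j)$. Therefore $c_\beta\ell^\beta\in\ell_jL_i$.
\end{proof}

\begin{lem}\label{linear}
Let $L\subset[S]_d$ be totally closed, let $R:=\cO[x_1,\ldots,x_k]$, and let $M:=LR\subset S$. Then every $[M]_t$ is totally closed, and $M$ has linear resolution over $R$.
\end{lem}

\begin{proof}
The case $k=0$ is trivial, and we use induction on $k$. For $t>d$ we have $[M]_t=[R]_1[M]_{t-1}$. So the first assertion follows from Lemma \ref{key}, applied to the variables and $L_i=[M]_{t-1}$.

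Let $\cW$ test all the $[M]_t$, and choose $\ell\in[R]_1$ general for $\cW$. Since $\ell\notin\pi[R]_1$, the ring $\bar R:=R/\langle\ell\rangle$ is a polynomial ring over $\cO$. Suppose $\ell h\in[M]_t$, with $h\in S$ and $t>d$. Then $w(h)\geq w([M]_{t-1})$ for all $w\in\cW$, so $h\in M$. We thus have an exact sequence
$$0\longrightarrow N\longrightarrow M/\ell M\longrightarrow\bar L\bar R\longrightarrow0,$$
in which $N=(M\cap\ell S)/\ell M$ is concentrated in degree $d$.

As a submodule of $L$, the module $N$ is free over $\cO$. So it has a linear resolution over $\bar R$, by Koszul complexes. The module $\bar L\bar R$ has linear resolution by induction. Since $\ell$ is a nonzerodivisor on $M$, we conclude that
$${\rm Tor}^R_i(M,\kappa)\cong{\rm Tor}^{\bar R}_i(M/\ell M,\kappa)$$
is concentrated in degree $d+i$. Hence the minimal graded free resolution of $M$ is linear. It is finite because $R$ is regular.
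\end{proof}

\begin{prop}\label{dvr}
If $B$ is any DVR or a field, then $I_c(\Sigma)$ has linear resolution and is integrally closed.
\end{prop}

\begin{proof}
Both properties descend along flat local extensions of $B$. So we may replace a field $\K$ by $\K[[\pi]]$. We may also replace a DVR $B$ by $B[u_\lambda]_{\langle\pi\rangle}$, for an uncountable set of variables $u_\lambda$. Now Lemmas \ref{closed} and \ref{linear} show that $I:=I_c(\Sigma)$ has linear resolution, and that each $[I]_t$ is closed.

The integral closure of $I$ is homogeneous. Let $g\neq0$ be a form of degree $t$ with $g^N+\sum_{j\geq1}b_jg^{N-j}=0$ and $b_j\in[I^j]_{jt}$. Some $b_j$ is nonzero, so $t\geq d$, and then $[I^j]_{jt}=([I]_t)^j$. Therefore $w(g)\geq w([I]_t)$ for every valuation $w$, and $g\in I$.
\end{proof}

\begin{thm}\label{main}
Let $B$ be any commutative ring, $\Sigma$ a collection of linear forms in $R=B[x_1,\ldots,x_k]$, and $c$ an exchange system of degree $d$. Put $I:=I_c(\Sigma)$.
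\begin{enumerate}
\item If $[I]_d$ and $[I]_{d+1}$ are projective $B$-modules, then all $[I]_t$ are projective, and $I$ has linear resolution.
\item If $B$ is a Pr\"ufer domain, then $I$ and all its powers have linear resolution.
\item If $B$ is a Dedekind domain or a field, then $I$ and all its powers are integrally closed.
\end{enumerate}
In particular, all of this holds for $I=I_a(\Sigma)$, with $d=a$.
\end{thm}

\begin{proof}
The powers of $I$ are ideals of the same kind. Part (3) can be checked after localizing $B$, so it follows from Proposition \ref{dvr}. Part (2) follows from (1), because finitely generated torsion-free modules over a Pr\"ufer domain are projective.

To prove (1), put $P_0:=[I]_d$, and let $P_1$ be the kernel of the split surjection $P_0\otimes_B[R]_1\to[I]_{d+1}$. Define
$$M:={\rm coker}\big(P_1\otimes_BR(-d-1)\longrightarrow P_0\otimes_BR(-d)\big).$$
There is a natural map $M\to R$ with image $I$. We will show in particular that it is injective. Write $\kappa(\fq)$ for the residue field at a prime $\fq$ of $B$.

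\medskip

{\bf The Noetherian case.} Let $\fn$ be a prime of $B$, and let $\fq\subseteq\fn$ be an associated prime of $B$. Let $t\in\{d,d+1\}$. There is a $B_\fq$-linear embedding $\kappa(\fq)\hookrightarrow B_\fq$. As $[I]_t$ is flat, the composite
$$[I]_t\otimes\kappa(\fq)\longrightarrow[I]_t\otimes B_\fq\longrightarrow[R]_t\otimes B_\fq$$
is injective. Hence $[I]_t\otimes\kappa(\fq)\to[R]_t\otimes\kappa(\fq)$ is injective.

There is a homomorphism from $B$ to a DVR $\cO$ with kernel $\fq$, such that the maximal ideal of $\cO$ contracts to $\fn$. Indeed, a Noetherian local domain that is not a field is dominated by a DVR (\cite[7.1.7]{Gr}), and for $\fq=\fn$ we take $\kappa(\fq)[[\pi]]$. Let $J$ be the extension of $I$ to $\cO[x_1,\ldots,x_k]$. For $t=d,d+1$, the map $[I]_t\otimes\cO\to[R]_t\otimes\cO$ has free source and is injective over the fraction field. So $[I]_t\otimes\cO=[J]_t$, and $P_1\otimes\cO$ is the module of linear syzygies of $J$. Condition \eqref{exchange} is preserved by ring homomorphisms, so $J$ has linear resolution by Proposition \ref{dvr}. Therefore $M\otimes\cO\cong J$. Since $J$ is flat over $\cO$, its two fibers give:
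\begin{itemize}
\item[(i)] the map $M\otimes\kappa(\fq)\to R\otimes\kappa(\fq)$ is injective;
\item[(ii)] $M\otimes\kappa(\fn)$ has linear resolution, and the same Hilbert function as $M\otimes\kappa(\fq)$.
\end{itemize}

Now let $t$ be arbitrary. Choose a minimal surjection $B_\fn^r\to[M]_t\otimes B_\fn$, and let $\phi:B_\fn^r\to[R]_t\otimes B_\fn$ be the induced map. By (i) and (ii), $\phi\otimes\kappa(\fq)$ is injective for every associated prime $\fq\subseteq\fn$. So some $r\times r$ minor of $\phi$ is a unit in $B_\fq$, and $\phi_\fq$ is injective. Thus $\ker\phi$ has no associated primes, and it is zero. This proves that $M=I$, and that every $[I]_t$ is projective.

Put $Z_0:=I$. Suppose $Z_j$ is a finitely generated graded module with projective components, whose fibers $Z_j\otimes\kappa(\fn)$ are generated in degree $d+j$ and have linear resolution. By Nakayama's lemma, $[Z_j]_{d+j}\otimes_BR(-d-j)\to Z_j$ is onto. This map splits over $B$. So its kernel $Z_{j+1}$ has projective components, and the fibers of $Z_{j+1}$ are the first syzygy modules of the fibers of $Z_j$. By (ii) the construction can start, and by Hilbert's syzygy theorem $Z_{k+1}=0$. This gives the linear resolution.

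\medskip

{\bf The general case.} For $t=d,d+1$, let $G_t$ be the matrix whose columns are the coefficient vectors of the elements $c_\alpha\ell^\alpha x^\gamma$ of degree $t$. Its image $[I]_t$ is projective, so there is an idempotent matrix $E_t$ over $B$ with $\ker E_t=\ker G_t$. Choose a finitely generated subring $B_0\subseteq B$ over which $\Sigma$, $c$, $E_d$, $E_{d+1}$ are defined and \eqref{exchange} holds.

Let $B'\supseteq B_0$ be any finitely generated subring, and let $I'$ and $I^0$ be the corresponding ideals over $B'$ and $B_0$. The kernels of $E_t$ and $G_t$ also agree over $B'$. So for $t=d,d+1$, the module $[I']_t\cong{\rm Im}\,E_t$ is projective and equals $[I^0]_t\otimes_{B_0}B'$. By the Noetherian case, both ideals are presented by their linear syzygies, and hence $I'=I^0\otimes_{B_0}B'$. In the direct limit, $I=I^0\otimes_{B_0}B$. Since $I^0$ is projective over $B_0$, its linear resolution stays exact after tensoring with $B$.
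\end{proof}

\begin{rem}
The resolution in Theorem \ref{main}(1) splits over $B$. So if $B$ is a domain, the ranks of the $P_j$ are the Betti numbers of the same ideal over the fraction field.

Projectivity of $[I]_d$ alone is not enough. Let $B=\K[s,t]$, with $\K$ a field, and let $I=I_1(sx,\,ty,\,(s+t)z)$. Then $[I]_1$ is free. The linear syzygies have all their coefficients in $\langle s,t\rangle$, so they do not generate the syzygy $(yz,xz,-xy)$.
\end{rem}

Call $\omega:\{\alpha\in\N^n\mid|\alpha|=d\}\to\N\cup\{\infty\}$ {\em M-convex} if it has the exchange property \eqref{mconvex}.

\begin{cor}\label{weights}
Let $\Sigma$ be a collection of linear forms over a field $\K$, and let $\omega$ be M-convex. Then, for every $m\in\N$, the ideal $J_m:=\langle\ell^\alpha\mid\omega(\alpha)\leq m\rangle$ has linear resolution and is integrally closed. In particular, for any weights $u_1,\ldots,u_n\in\N$, this holds for
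$$\langle\ell_{i_1}\cdots\ell_{i_a}\mid i_1<\cdots<i_a,\ u_{i_1}+\cdots+u_{i_a}\leq m\rangle.$$
\end{cor}

\begin{proof}
Take $B=\K[\pi]$ and $c_\alpha=\pi^{\omega(\alpha)}$, where $\pi^\infty=0$. Then $I:=I_c(\Sigma)=\bigoplus_m\pi^mJ_m$. By Theorem \ref{main}, $I/\pi I=\bigoplus_mJ_m/J_{m-1}$ has linear resolution over $\K[x_1,\ldots,x_k]$, where $J_{-1}=0$. So each summand has linear resolution, and by induction on $m$ so does $J_m$. If $g$ is integral over $J_m$, then $\pi^mg$ is integral over $I$, and hence $g\in J_m$.
\end{proof}

These families need not be polymatroids. For example, $u=(0,1,1,2)$ and $a=m=2$ give $\langle\ell_1\ell_2,\ell_1\ell_3,\ell_1\ell_4,\ell_2\ell_3\rangle$.

\section{Primary decomposition over Dedekind domains}

In this section $B$ is a Dedekind domain with fraction field $K$. Fix $\Sigma$ and $a$, and put $s:=n-a$ and $[n]:=\{1,\ldots,n\}$. For $A\subseteq[n]$ define
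$$V_A:=\sum_{i\in A}B\ell_i,\qquad C_A:=[R]_1/V_A,\qquad\fp_A:=\langle KV_A\cap[R]_1\rangle.$$
The modules $C_A$ form the matroid over $B$ of $\Sigma$, in the sense of Fink and Moci \cite{FiMo}. The ideal $\fp_A$ is generated by a direct summand of $[R]_1$. So it is prime, and its powers are primary.

Let $\fq$ be a nonzero prime of $B$, and let $j\geq1$. We call $\fq^j$ an {\em elementary divisor of $A$} if $B/\fq^j$ is a direct summand of $C_A$. Denote the finite set of elementary divisors by ${\rm Ed}(A)$. Let $\pi$ and $v$ be a uniformizer and the valuation of $B_\fq$. Choose a Smith basis for $A$, that is, a basis $z_1,\ldots,z_k$ of $[R]_1\otimes B_\fq$ with
$$V_A\otimes B_\fq=\sum_rB_\fq\,\pi^{m_r}z_r,\qquad 0\leq m_r\leq\infty.$$
For $\fq^j\in{\rm Ed}(A)$ define a valuation $w=w_{A,\fq^j}$ by
$$w\Big(\sum_\gamma b_\gamma z^\gamma\Big):=\min_\gamma\Big(v(b_\gamma)+\sum_r\gamma_r\max\{j-m_r,0\}\Big).$$
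It does not depend on the basis: on forms of degree $t$, it is $jt$ plus the $\pi$-adic order with respect to the lattice $((V_A+\fq^j[R]_1)\otimes B_\fq)^t$. Finally, put
$$N(A,\fq^j):=\sum_{i=1}^n\min\{w(\ell_i),j\}-sj,\qquad Q(A,\fq^j):=\{g\in R\mid w(g)\geq N(A,\fq^j)\}.$$
We have $w(\ell_i)\geq j$ for $i\in A$, so $N(A,\fq^j)>0$ when $|A|>s$. In that case $Q(A,\fq^j)$ is primary, with radical $\{g\in R\mid w(g)>0\}$. This prime is the contraction of $\langle\pi\rangle+\langle z_r\mid m_r<j\rangle$.

\begin{thm}\label{primary}
Let $B$ be a Dedekind domain, $\Sigma$ a collection of $n$ linear forms in $R$, and $1\leq a\leq n$. Then $I_a(\Sigma)$ has the (possibly redundant) primary decomposition
$$I_a(\Sigma)=\bigcap_{|A|>n-a}\Big(\fp_A^{\,a-n+|A|}\ \cap\bigcap_{\fq^j\in{\rm Ed}(A)}Q(A,\fq^j)\Big).$$
\end{thm}

\begin{proof}
Denote the right side by $D_a(\Sigma)$. An $a$-fold product omits $s$ of the forms. So it has at least $|A|-s$ factors in $\fp_A$, and its value under $w_{A,\fq^j}$ is at least $N(A,\fq^j)$. Thus $I_a(\Sigma)\subseteq D_a(\Sigma)$.

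Both sides commute with localization of $B$, so we may assume that $B$ is a DVR with uniformizer $\pi$. (If $B$ is a field, ignore the elementary divisors below.) We prove $D_a(\Sigma)\subseteq I_a(\Sigma)$ for $0\leq a\leq n+1$ by induction on $n$, deleting and restricting to one form as in \cite{BuToXi}.

\medskip

{\bf Base cases.} If $a=0$, then $I_a(\Sigma)=R$. If $a=n+1$, the set $A=\emptyset$ gives $D_a(\Sigma)=0$. If $a\geq1$ and all the forms are zero, so does $A=[n]$.

\medskip

{\bf Inductive step.} Let $1\leq a\leq n$ and $g\in D_a(\Sigma)$.

We first remove the common factor of the forms. Write $\Sigma=\pi^m\Sigma^*$ with $m$ maximal, and suppose $m\geq1$. Then $\pi^m\in{\rm Ed}([n])$. The corresponding valuation is the $\pi$-adic one, and $N([n],\pi^m)=am$. So $g=\pi^{am}g^*$ with $g^*\in R$. If $\pi^j$ is an elementary divisor of $A$ for $\Sigma^*$, then $\pi^{j+m}$ is one for $\Sigma$. The two valuations agree, and the bound $N$ for $\Sigma$ exceeds the bound for $\Sigma^*$ by $am$. The primes $\fp_A$ are unchanged and do not contain $\pi$. Hence $g^*\in D_a(\Sigma^*)$. As $I_a(\Sigma)=\pi^{am}I_a(\Sigma^*)$, we may assume $m=0$, say $\ell_1\notin\pi R$.

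Next we restrict to $\bar R:=R/\langle\ell_1\rangle$, a polynomial ring over $B$. Let $\bar\Sigma:=(\bar\ell_2,\ldots,\bar\ell_n)$; for the pair $(\bar\Sigma,a)$ the number $s$ becomes $s-1$. Take $\bar A\subseteq\{2,\ldots,n\}$ with $|\bar A|>s-1$, and let $A:=\bar A\cup\{1\}$. Then $\fp_A^{|A|-s}$ maps onto $\fp_{\bar A}^{|\bar A|-(s-1)}$, and $C_A=C_{\bar A}$. A Smith basis for $A$ is obtained by lifting one for $\bar A$ and adding $\ell_1$. For $\pi^j\in{\rm Ed}(A)={\rm Ed}(\bar A)$, the two valuations $w$ and $\bar w$ therefore satisfy
$$w(\ell_1)=j,\qquad\bar w(\bar g)\geq w(g),\qquad\min\{\bar w(\bar\ell_i),j\}=\min\{w(\ell_i),j\}.$$
In particular $N(\bar A,\pi^j)=N(A,\pi^j)$. So $\bar g\in D_a(\bar\Sigma)$, which is $I_a(\bar\Sigma)$ by induction. After subtracting an element of $I_a(\Sigma)$, we may assume $g=\ell_1h$.

Finally let $\Sigma':=(\ell_2,\ldots,\ell_n)$; for the pair $(\Sigma',a-1)$ the number $s$ is unchanged. Take $A\subseteq\{2,\ldots,n\}$ with $|A|>s$.
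\begin{itemize}
\item If $\ell_1\notin\fp_A$, then $h\in\fp_A^{|A|-s}$, since this ideal is primary.
\item If $\ell_1\in\fp_A$, then the set $A\cup\{1\}$ gives $g\in\fp_A^{|A|+1-s}$. Again $h\in\fp_A^{|A|-s}$.
\item If $\pi^j\in{\rm Ed}(A)$, then $w(\ell_1)\leq j$, because $\ell_1$ has a unit coefficient in any basis. So $w(h)\geq N(A,\pi^j)-w(\ell_1)=\sum_{i\geq2}\min\{w(\ell_i),j\}-sj$.
\end{itemize}
Thus $h\in D_{a-1}(\Sigma')=I_{a-1}(\Sigma')$, and $g\in I_a(\Sigma)$.
\end{proof}

If all the $C_A$ are torsion-free, for example over a field, we recover the formula of \cite{BuToXi}. In general the new components are needed.

\begin{exm}\label{B2}
Let $B=\Z$, $\Sigma=(x,\,y,\,x+y,\,x-y)$ and $a=3$. The only $C_A$ with torsion is $C_{\{3,4\}}=\Z/2$. In the Smith basis $x+y,\,y$ we have $w(x+y)=1$ and $w(y)=0$, so $N=1$. Therefore
$$I_3(\Sigma)=\langle x,y\rangle^3\cap\langle2,\,x+y\rangle.$$
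\end{exm}

\section{Sharpness and universally Koszul algebras}

We begin with an example that exists over every nonreduced ring.

\begin{lem}\label{nilpotent}
Let $0\neq\epsilon\in B$, with $\epsilon^2=0$. There is a collection $\Sigma$ of seven linear forms in seven variables over $B$ such that $I_2(\Sigma)^{\sat}$ contains a quadric that is not in $I_2(\Sigma)$.
\end{lem}

\begin{proof}
Let $p_1,\ldots,p_7$ be the nonzero vectors in $\{0,1\}^3$, with the unit vectors last. They are pairwise nonproportional over every field. In $T:=\Z[t_1,\ldots,t_7]$, take the new coordinates $x_i:=t_i$ for $i\leq4$, and $(y_1,y_2,y_3):=\sum_it_ip_i$. Write $t_i=\lambda_i(x)+\mu_i(y)$, and define
$$\ell_i:=\lambda_i(x)+\epsilon\mu_i(y)\in B[x,y],\qquad I:=I_2(\ell_1,\ldots,\ell_7).$$
Let $W\subset[T]_2$ be spanned by the $t_it_j$ with $i<j$. Write a quadric as $q=q_{20}+q_{11}+q_{02}$, according to its bidegree in $(x,y)$. Then $[I]_2=\{q_{20}+\epsilon q_{11}\mid q\in W\otimes B\}$.

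The group $[T]_2/W$ is free on $t_1^2,\ldots,t_7^2$. For a linear form $\eta$ in $y$ we have
\begin{equation}\label{eval}
t_i\,\eta(y)\equiv\eta(p_i)\,t_i^2\pmod W.
\end{equation}
Hence $[T]_2=W+[\langle y\rangle]_2$, so $q\mapsto q_{20}$ maps $W$ onto $[\Z[x]]_2$. This surjection splits; let $W_0$ be its kernel. It follows that $\epsilon\langle x\rangle^2\subseteq I$, and that $\epsilon q_{11}\in I$ for $q\in W_0$.

Let $F$ be the quotient of the free $\Z[y]$-module $\bigoplus_i\Z[y]x_i$ by the elements $q_{11}$, $q\in W_0$. Grade it by the degree in $y$. Then
$$[F]_1=[\langle y\rangle]_2/(W_0+[\Z[y]]_2)=[T]_2/(W+[\Z[y]]_2),$$
and this group has rank at least $7-6=1$. Choose a form $g$ of bidegree $(1,1)$ and a homomorphism $\theta:[F]_1\to\Z$ with $\theta(g)=1$. If $\epsilon g\in I$, then $\epsilon g=q_{20}+\epsilon q_{11}$ with $q\in W\otimes B$. This forces $q_{20}=0$, so $q\in W_0\otimes B$, and applying $\theta\otimes B$ gives $\epsilon=0$. Hence $\epsilon g\notin I$.

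To see that $\epsilon g\in I^{\sat}$, it is now enough to show that $[F]_j=0$ for $j\gg0$. Equivalently, for every field $\K$ and every $0\neq\xi\in\K^3$, the fiber of $F$ at $y=\xi$ must vanish. This fiber is $[F]_1\otimes\K$ modulo the multiples of the linear forms $\eta(y)$ with $\eta(\xi)=0$. By \eqref{eval}, these multiples kill $t_i^2$ whenever $p_i\notin\K\xi$. At most one $t_i^2$ is left, and it is killed by $y_r^2$, for any $r$ such that $(p_i)_r=1$.
\end{proof}

\begin{thm}\label{rings}
For a commutative ring $B$, the following are equivalent.
\begin{enumerate}
\item For every prime $\fq$, the ring $B_\fq$ is a valuation domain (possibly a field).
\item Every ideal $I_c(\Sigma)$ over $B$ has linear resolution after localizing at any prime of $B$.
\item ${\rm reg}(I_a(\Sigma))\leq a$, for all $k$, $\Sigma$ and $a$.
\item $I_a(\Sigma)=I_a(\Sigma)^{\sat}\cap\fm^a$, for all $k$ and $\Sigma$, and for $a=1,2$.
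\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main}(2) gives (1)$\Rightarrow$(2). Remark \ref{remsat} gives (2)$\Rightarrow$(3)$\Rightarrow$(4), since local cohomology commutes with localization of $B$.

Assume (4). By Lemma \ref{nilpotent}, $B$ is reduced. Let $s,t\in B$, and let $I:=I_1(sx,\,tx+sy,\,ty)\subset B[x,y]$. Both $x\cdot sy$ and $y\cdot sy=y(tx+sy)-x(ty)$ lie in $I$, so $sy\in I$ by (4). Writing $sy=b_1sx+b_2(tx+sy)+b_3ty$, we find
$$b_2t=-b_1s,\qquad(1-b_2)s=b_3t.$$
One of $b_2$ and $1-b_2$ is a unit in $B_\fq$, so one of $s,t$ divides the other there. A reduced local ring with this property is a valuation domain.
\end{proof}

Over a field, Corollary \ref{weights} gives families of $a$-fold products that are not matroids and yet have linear resolution for every $\Sigma$. Over $\Z$ there are none.

\begin{prop}\label{matroid}
Let $B$ be a Dedekind domain that is not a field, and let $\Delta$ be a nonempty family of $a$-subsets of $[n]$. The ideal $\langle\prod_{i\in\alpha}\ell_i\mid\alpha\in\Delta\rangle$ has linear resolution for every $\Sigma$ over $B$ if and only if $\Delta$ is the set of bases of a matroid.
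\end{prop}

\begin{proof}
Sufficiency follows from Theorem \ref{main}. For necessity, let $\alpha,\beta\in\Delta$ and $i\in\alpha\setminus\beta$. Put $u_i:=a$, put $u_j:=1$ for $j\in\beta\setminus\alpha$, and put $u_p:=0$ otherwise. Write $u(\gamma):=\sum_{p\in\gamma}u_p$, so that $u(\alpha)\geq u(\beta)$. Let $\pi\in B$ be a uniformizer at a maximal ideal, take $\ell_p:=\pi^{u_p}x_p$, and localize at that maximal ideal. The generators are $g_\gamma:=\pi^{u(\gamma)}x^\gamma$, and
$$x^{\beta\setminus\alpha}g_\alpha-\pi^{u(\alpha)-u(\beta)}x^{\alpha\setminus\beta}g_\beta=0.$$
This syzygy is a combination of linear syzygies that are homogeneous in the $\Z^n$-grading. So, for some $j\in\beta\setminus\alpha$, one of them involves $x_jg_\alpha$ with a unit coefficient. Its other terms are multiples of $x_pg_\gamma$, where $p\in\alpha$ and $\gamma=(\alpha\setminus\{p\})\cup\{j\}\in\Delta$. One of these $\gamma$ must satisfy $u(\gamma)\leq u(\alpha)$. Then $u_p\geq u_j=1$, so $p=i$. This is the basis exchange axiom.
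\end{proof}

A standard graded algebra $A$ over a field is {\em universally Koszul} if each ideal generated by linear forms has a linear, possibly infinite, free resolution over $A$. Equivalently, $L:\ell$ is generated by linear forms whenever $L$ is and $\ell\in[A]_1\setminus L$ (\cite[Proposition 1.4]{Co}). Conca, De Negri and Rossi asked whether products of such ideals then also have linear resolution (\cite[Question 5.9]{CoDeRo}; see also \cite[Question 1.3]{CoNgVu}). The answer is yes for quadric hypersurfaces, by \cite{CoNgVu}. Lemma \ref{nilpotent} shows that in general it is no.

\begin{cor}
Let $\K$ be a field, $B:=\K[\epsilon]/\langle\epsilon^2\rangle$, and $R:=B[x_1,\ldots,x_k]$. The standard graded $\K$-algebra $A:=\K\oplus\bigoplus_{t\geq1}[R]_t$ is universally Koszul. For $k=7$ it contains an ideal of $2$-fold products of linear forms without linear resolution. For $k=8$ it contains a product of linear ideals without linear resolution.
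\end{cor}

\begin{proof}
Let $V\subseteq[R]_1$ be a $\K$-subspace, and let $\ell\in[R]_1\setminus V$. The ideals $VA$ and $VR$ agree in degrees $\geq2$. So $VA:_A\ell$ is the part of $VR:_R\ell$ of positive degree. By Smith normal form, in suitable coordinates
$$VR+\ell R=\langle x_1,\ldots,x_p,\epsilon x_{p+1},\ldots,\epsilon x_q\rangle.$$
The syzygies of this ideal are generated in degrees $\leq2$. Hence $VR:_R\ell$ is generated in degrees $\leq1$, and $VA:_A\ell$ is generated by linear forms. So $A$ is universally Koszul.

Suppose an ideal $J\subset A$ is generated in degree $d$ and has linear resolution over $A$. On $X:={\rm Proj}\,A=\mathbb P_B^{k-1}$, the sheaf $\widetilde J(d)$ then has a resolution whose $j$-th term is a sum of copies of $\cO_X(-j)$. We have ${\rm H}^j(X,\cO_X(-j))=0$ for $j\geq1$. So the generators of $J$ span ${\rm H}^0(X,\widetilde J(d))$ over $B$. In other words, $JR$ and $(JR)^{\sat}$ agree in degree $d$.

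Let $\Sigma$ and the quadric $f\in I_2(\Sigma)^{\sat}\setminus I_2(\Sigma)$ be as in Lemma \ref{nilpotent}. By the previous paragraph, the $2$-fold products of $\Sigma$ generate an ideal of $A$ without linear resolution. Now add an eighth variable $z$, and take $J:=\prod_{i=1}^7\langle\ell_i,z\rangle\subset A$. Then
$$JR=\sum_{j=0}^7z^{7-j}I_j(\Sigma),$$
so $fz^5$ is a form of degree $7$ that lies in $(JR)^{\sat}$ but not in $JR$.
\end{proof}

\end{document}
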